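\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}

\begin{document}

\title[Inverse uniqueness by counting zeros]{Inverse uniqueness for the dispersionless Camassa--Holm equation by counting zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Camassa--Holm equation, inverse spectral theory, entire functions, peakons}
\subjclass[2020]{Primary 34A55, 37K15; Secondary 30D20, 37K40}

\begin{abstract}
Eckhardt and Teschl proved that a finite signed measure is determined by the eigenvalues and norming constants of the associated Camassa--Holm spectral problem. We give a short, self-contained proof in which de Branges' ordering theorem is replaced by a count of real zeros, and which needs no operator theory. We also give a short proof of their main application, the asymptotic splitting of solutions into peakons, with convergence in $H^1(\R)$.
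\end{abstract}

\maketitle

\section{Introduction}

The dispersionless Camassa--Holm equation \cite{CH}
\begin{equation}
 u_t-u_{txx}+3uu_x=2u_xu_{xx}+uu_{xxx}
\end{equation}
is integrated by means of the spectral problem
\begin{equation}\label{eqDE}
 -f''+\frac14 f=z\,\omega f,\qquad \omega=u-u_{xx}.
\end{equation}
To allow for peakons as well as for breaking waves, one takes $\omega$ to be an arbitrary finite signed Borel measure on $\R$. In this generality, Eckhardt and Teschl showed that the eigenvalues and norming constants determine $\omega$ \cite[Theorem~5.3]{ET13}. From this they deduced that solutions split into a train of peakons \cite[Theorem~9.1]{ET13}, as McKean had conjectured \cite{McK}. This note proves both theorems directly from the differential equation, with no further assumption on $\omega$.

The original proof of uniqueness studies an operator in a Krein space and a linear relation in $H^1(\R)$, and then applies a theorem from \cite{E12} that rests on de Branges' subspace ordering theorem \cite{dB}. Bennewitz, Brown and Weikard \cite{BBW} developed an alternative spectral and inverse spectral theory for~\eqref{eqDE}. The work closest to ours concerns the coupling problem for entire functions, which was introduced in \cite{ET16}. Eckhardt \cite{E19} proved that this problem is uniquely solvable, and inverse uniqueness follows quickly. His proof again constructs de Branges spaces and applies a version of the ordering theorem, and he remarks that a simple elementary proof of his theorem is unlikely to exist.

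We use the same entire functions as \cite{ET16,E19}, but compare them directly. Two measures with the same spectral data give rise to two products $A$ and $B$ of solutions which agree on the spectrum. We observe that interlacing forces $A-B$ to have at least as many zeros as $A$, and as $B$, in every interval $[-t,t]$. Such a function is too large on the imaginary axis to be the difference of $A$ and $B$, unless it vanishes identically. Comparing cross products of solutions is an old device, found in Levinson \cite{Lev} and Bennewitz \cite{Ben}, and bounds on the imaginary axis are derived from counting functions in Gesztesy and Simon \cite{GS}. Those arguments depend on high-energy asymptotics of solutions, which are not available here. Lemma~\ref{lemMain} takes their place.

For the long-time asymptotics, a proof that avoids inverse theory was given in \cite{ET16}, on the basis of the direct spectral theory in \cite{E12,ET13}. We borrow its normal family argument, but need it only at the crest of each peakon. The shape of the solution then comes from expanding the $H^1$ norm, as in the stability proof of Constantin and Strauss \cite{CS}. Thus no limiting coupling problem has to be solved, and the half-plane need not be divided into sectors.

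Section~\ref{secISO} derives the required direct theory. Its statements are known from \cite{ET13,ET16}; here they come from one series and one integration by parts. Section~\ref{secIU} proves uniqueness. Section~\ref{secLT}, which depends only on Section~\ref{secISO}, proves the asymptotics.

\section{The isospectral problem}\label{secISO}

Zeros and poles are always counted with multiplicity. An entire function $F$ has \emph{type zero} if $\log^+|F(z)|=o(|z|)$ as $|z|\to\infty$. We use three textbook facts; see \cite{Levin}.

\begin{enumerate}
\item[(F1)] If $F\not\equiv0$ has type zero, then it has $o(t)$ zeros in $|z|\le t$, and
\[
 F(z)=cz^m\E^{az}\prod_\zeta(1-z/\zeta)\E^{z/\zeta},
\]
where $\zeta$ runs over the nonzero zeros. If also $\sum1/|\zeta|<\infty$, then $F(z)=cz^m\prod(1-z/\zeta)$, and conversely every such product has type zero. An entire quotient of two functions of type zero has type zero.
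\item[(F2)] A function of type zero which is bounded on the imaginary axis is constant.
\item[(F3)] Let $M$ be a nonconstant real meromorphic function on $\C$ with $M(0)=0$ and $\im M(z)\ge0$ for $\im z>0$. Then its zeros and poles are real and simple, it increases strictly on every real interval without poles, and
\[
 M(z)=\beta z+\sum_\lambda\frac{r_\lambda z}{\lambda(\lambda-z)},\qquad \beta\ge0,\quad r_\lambda>0,\quad \sum_\lambda\frac{r_\lambda}{\lambda^2}<\infty,
\]
where $\lambda$ runs over the poles and $-r_\lambda$ is the residue at $\lambda$.
\end{enumerate}

Fix a finite signed Borel measure $\omega$ on $\R$ and put
\begin{equation}\label{equ}
 u(x)=\frac12\int_\R\E^{-|x-s|}d\omega(s),
\end{equation}
so that $u$ is continuous and $u-u''=\omega$. A solution of~\eqref{eqDE} is a continuous function which satisfies the equation in the sense of distributions. Its derivative is locally of bounded variation and is taken to be left-continuous. As for classical equations, a solution is determined by its value and either one-sided derivative at a point, and the Wronskian of two solutions is constant \cite[Section~3]{ETm}. In particular, the zeros of a nontrivial solution are isolated.

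\begin{lemma}\label{lemSol}
Let $I_-(x)=(-\infty,x)$ and $I_+(x)=[x,\infty)$. There are solutions $\phi_\pm(z,x)=\E^{\mp x/2}\Phi_\pm(z,x)$ of~\eqref{eqDE} such that
\begin{align}
 \Phi_\pm(z,x)&=1-z\int_{I_\pm(x)}\bigl(1-\E^{-|x-s|}\bigr)\Phi_\pm(z,s)\,d\omega(s),\label{eqVol}\\
 \Phi_\pm'(z,x)&=\pm z\int_{I_\pm(x)}\E^{-|x-s|}\Phi_\pm(z,s)\,d\omega(s).\label{eqDer}
\end{align}
The functions $\Phi_\pm$ and $\Phi_\pm'$ are real entire of type zero in $z$, and they are bounded in $x$, locally uniformly in $z$.
\end{lemma}

\begin{proof}
The two signs are treated alike. Iterating~\eqref{eqVol} gives the series
\[
 \Phi_-(z,x)=1+\sum_{n=1}^\infty(-z)^n\int_{s_1<\dots<s_n<s_{n+1}=x}\ \prod_{j=1}^n\bigl(1-\E^{s_j-s_{j+1}}\bigr)\,d\omega(s_1)\cdots d\omega(s_n).
\]
Given $\varepsilon\in(0,1)$, choose $L$ with $|\omega|(\R\setminus[-L,L])\le\varepsilon$. Let $\chi=\varepsilon$ on $[-L,L]$ and $\chi=1$ elsewhere. At most $K=2L/\varepsilon+1$ indices $j$ satisfy both $|s_j|\le L$ and $s_{j+1}-s_j>\varepsilon$. Hence the integrand is at most $\varepsilon^{-K}\prod_j\chi(s_j)$, and the $n$-th integral is at most $\varepsilon^{-K}(\int\chi\,d|\omega|)^n/n!$ in modulus. So the series converges to a continuous solution of~\eqref{eqVol} with
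\[
 |\Phi_-(z,x)|\le\varepsilon^{-K}\exp\bigl(\varepsilon(1+|\omega|(\R))|z|\bigr),\qquad z\in\C,\ x\in\R.
\]
Differentiating~\eqref{eqVol} gives~\eqref{eqDer}, and with it the claims about $\Phi'_\pm$. Differentiating once more gives $\Phi_\pm''=\pm\Phi_\pm'-z\Phi_\pm\omega$, which is~\eqref{eqDE} for $\phi_\pm$.
\end{proof}

Thus $\phi_\pm\sim\E^{\mp x/2}$ and $\phi'_\pm\sim\mp\frac12\E^{\mp x/2}$ as $x\to\pm\infty$. The Wronskian
\begin{equation}\label{eqW}
 W=\phi_+\phi_-'-\phi_+'\phi_-=\Phi_-\Phi_++\Phi_+\Phi_-'-\Phi_+'\Phi_-
\end{equation}
is a real entire function of type zero with $W(0)=1$. Its set of zeros $\sigma$ is the \emph{spectrum}. For $\lambda\in\sigma$ we define the constant $c_\lambda\ne0$ and the \emph{norming constants} $\gamma^2_{\lambda,\pm}$ (which may be negative) by
\begin{equation}\label{eqCoup}
 \phi_-(\lambda,\cdot\,)=c_\lambda\phi_+(\lambda,\cdot\,),\qquad \gamma_{\lambda,\pm}^2=\int_\R|\phi_\pm(\lambda,x)|^2d\omega(x).
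\end{equation}
These are the spectral data of \cite{ET13}. There, $\sigma$ is also realized as the spectrum of an operator in $L^2(\R;|\omega|)$, which we shall not need. Finally, let
\[
 G(z,x)=\frac{\Phi_-(z,x)\Phi_+(z,x)}{W(z)}.
\]
By~\eqref{eqDer} and~\eqref{eqW} we have $\Phi_-\Phi_+-W=2u(x)z+\OO(z^2)$, so that
\begin{equation}\label{eqG0}
 G(z,x)=1+2u(x)z+\OO(z^2),\qquad z\to0.
\end{equation}

\begin{lemma}\label{lemGreen}
The spectrum is real, and $\im(zG(z,x))\ge0$ for $\im z>0$. For every $\lambda\in\sigma$ we have $\lambda\gamma_{\lambda,\pm}^2>0$ and, with the dot denoting $d/dz$,
\begin{equation}\label{eqWdot}
 -\dot W(\lambda)=c_\lambda\gamma_{\lambda,+}^2=c_\lambda^{-1}\gamma_{\lambda,-}^2\neq0.
\end{equation}
\end{lemma}

\begin{proof}
Write $[f,h]=\int_\R(f'h'+\frac14fh)\,ds$. For fixed $x$, the function
\[
 g_z(s)=\phi_-(z,\min(s,x))\,\phi_+(z,\max(s,x))
\]
lies in $H^1(\R)$ and satisfies $-g_z''+\frac14g_z=zg_z\omega+W(z)\delta_x$. Since test functions are dense in $H^1(\R)$ and $\omega$ is finite,
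\begin{equation}\label{eqWeak}
 [g_z,h]=z\int_\R g_zh\,d\omega+W(z)h(x),\qquad h\in H^1(\R).
\end{equation}
Take $h=\overline{g_z}$, multiply by $\bar z$ and compare imaginary parts to get
\[
 \im(z)\,[g_z,\overline{g_z}]=\im\bigl(z\,\phi_-(z,x)\phi_+(z,x)\overline{W(z)}\bigr).
\]
This gives the first two claims, since $g_z\not\equiv0$ when $\phi_-(z,x)\ne0$.

Now let $\lambda\in\sigma$ and $f=\phi_+(\lambda,\cdot\,)$, and choose $x$ with $f(x)\neq0$. Then $g_\lambda=c_\lambda f(x)f$, so~\eqref{eqWeak} gives $[f,h]=\lambda\int fh\,d\omega$. In particular $\lambda\gamma_{\lambda,+}^2=[f,f]>0$, and clearly $\gamma_{\lambda,-}^2=c_\lambda^2\gamma_{\lambda,+}^2$. Evaluating $[g_z,f]$ in both ways, we find
\[
 W(z)f(x)=(\lambda-z)\int_\R g_zf\,d\omega.
\]
Divide by $\lambda-z$ and let $z\to\lambda$ to obtain~\eqref{eqWdot}.
\end{proof}

For $\lambda\in\sigma$, consider the normalized square of the eigenfunction,
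\begin{equation}\label{eqp}
 p_\lambda(x)=\frac{\phi_+(\lambda,x)^2}{\lambda\gamma_{\lambda,+}^2}=-\frac{\Phi_-(\lambda,x)\Phi_+(\lambda,x)}{\lambda\dot W(\lambda)}\ge0,\qquad \int_\R p_\lambda\,d\omega=\frac1\lambda.
\end{equation}
The residue of $zG(z,x)$ at $\lambda$ is $-\lambda^2p_\lambda(x)$. Hence (F3) and~\eqref{eqG0} give
\begin{equation}\label{eqG}
 G(z,x)=1+z\sum_{\lambda\in\sigma}\frac{p_\lambda(x)}{\lambda-z},\qquad \sum_{\lambda\in\sigma}p_\lambda(x)\le1,\qquad u(x)=\sum_{\lambda\in\sigma}\frac{p_\lambda(x)}{2\lambda}.
\end{equation}

\begin{corollary}\label{corProd}
Each of $W$, $\Phi_-(\,\cdot\,,x)$ and $\Phi_+(\,\cdot\,,x)$ is a product of the form
\begin{equation}\label{eqProd}
 \prod_\mu\Bigl(1-\frac z\mu\Bigr),\qquad \mu\in\R\setminus\{0\},\quad\sum_\mu\frac1{|\mu|}<\infty,
\end{equation}
and $|\Phi_\pm(z,x)|\le\prod_{\lambda\in\sigma}(1+|z|/|\lambda|)$.
\end{corollary}

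\begin{proof}
We have $\sum1/|\lambda|\le\sum\int p_\lambda\,d|\omega|\le|\omega|(\R)$. The zeros of $\Phi_-\Phi_+=WG$ consist of the zeros of $G$ and those $\lambda\in\sigma$ which are not poles of $G$. By (F3), each zero of $G$ is real and separated from the origin by a pole. Assign to it the nearest such pole, and assign each zero of the second kind to itself. This maps the zeros of $\Phi_-\Phi_+$ injectively into $\sigma$ without increasing their modulus. Now apply (F1).
\end{proof}

\section{Inverse uniqueness}\label{secIU}

Let $\sigma$ and $W(z)=\prod_{\lambda\in\sigma}(1-z/\lambda)$ be as above. We call the components of $\R\setminus\sigma$ \emph{gaps}.

\begin{lemma}\label{lemMain}
Let $A$ and $B$ be products of the form~\eqref{eqProd} such that
\begin{enumerate}
\item[(i)] $A(\lambda)=B(\lambda)\ne0$ for all $\lambda\in\sigma$;
\item[(ii)] $AB$ has at most two zeros in each gap, and none in the gap containing $0$;
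\item[(iii)] $A(\I y)B(\I y)/W(\I y)^2$ has a finite nonnegative limit as $y\to\infty$.
\end{enumerate}
Then $A=B$.
\end{lemma}

\begin{proof}
If $\sigma$ is empty, then $A=B=1$ by (ii). Otherwise let $d=\min_{\lambda\in\sigma}|\lambda|$, and suppose that $D=A-B$ does not vanish identically.

\emph{Step 1: Counting real zeros.} Write $n_F(t)$ for the number of zeros of $F$ in $[-t,t]$. We claim that
\begin{equation}\label{eqCount}
 n_D(t)\ge n_A(t)\quad\text{for all }t>0,\qquad n_D(t)\ge n_A(t)+1\quad\text{for }0<t<d.
\end{equation}
Let $R=B/A$. As $D/A=1-R$, the difference $n_D(t)-n_A(t)$ is the number of one-points of $R$ (zeros of $R-1$) in $[-t,t]$ minus the number of its poles there. Every point of $\sigma\cup\{0\}$ is a one-point.

Call the components of $\{s\in\R: 0<R(s)<\infty\}$ \emph{cells}. Their finite endpoints are zeros or poles of $R$. Each gap contains zeros and poles of total order at most two, and has an endpoint at which $R=1$. This has two consequences.
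\begin{enumerate}
\item[(a)] A simple pole is an endpoint of one cell, and a double pole of two cells. Indeed, $R$ changes sign at a simple pole, while in a gap with a double pole it does not change sign at all. There are no poles of higher order.
\item[(b)] Every bounded cell meets $\sigma$. Otherwise its two endpoints would lie in one gap and be simple, and $R$ would be negative near both ends of that gap.
\end{enumerate}

The \emph{central cell}, the one containing $0$, includes the closure of the gap containing $0$. If it includes $[-t,t]$, as it does for $t<d$, then this interval contains a one-point and no pole, and we are done.

Otherwise, charge each pole in $[-t,t]$ once to every adjacent cell; by (a), the total charge is the number of poles. A cell with both endpoints in $[-t,t]$ has at least as many one-points as charges. For it has one by (b), and if both endpoints are poles, then $R-1$ is positive near both and so has an even number of zeros in the cell. At most two cells have exactly one endpoint in $[-t,t]$, and together they carry at most two charges.

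It remains to find two spare one-points, and the central cell provides them. If both its endpoints lie in $[-t,t]$, it contains $0$ and a point of $\sigma$ on either side. It then has at least three one-points, and at least four if it is charged twice. If only one of its endpoints lies in $[-t,t]$, then none of its one-points has been used, and we take $0$ and a point of $\sigma$ between $0$ and that endpoint. This proves~\eqref{eqCount}. By symmetry, it also holds with $B$ in place of $A$.

\emph{Step 2: Passing to the imaginary axis.} Let $cz^m$ be the first nonzero term in the Taylor series of $D$. Let $\xi$ run over the nonzero real zeros of $D$ and $\zeta$ over the nonreal ones. Since $|D(\I y)|^2=D(\I y)D(-\I y)$, fact (F1) gives, for $y>0$,
\[
 |D(\I y)|^2=N(y)^2E(\I y),
\]
where
\[
 N(y)=|c|y^m\prod_\xi\Bigl(1+\frac{y^2}{\xi^2}\Bigr)^{1/2},\qquad E(z)=\prod_\zeta\Bigl(1-\frac{z^2}{\zeta^2}\Bigr).
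\]
The even function $E$ has type zero, because $D$ has $o(t)$ zeros in $|z|\le t$ and hence $\sum_\zeta\log(1+|z|^2/|\zeta|^2)=o(|z|)$. Put $k(t,y)=2ty/(t^2+y^2)^2$ and $q(y)=(1+d^2/y^2)^{1/2}$. From $\int_{|\xi|}^\infty k\,dt=y/(\xi^2+y^2)$ we get
\[
 \frac{N'(y)}{N(y)}=\int_0^\infty k\,n_D\,dt,\qquad \frac{d}{dy}\log|A(\I y)|=\int_0^\infty k\,n_A\,dt,\qquad \frac{q'(y)}{q(y)}=-\int_0^dk\,dt.
\]
So by~\eqref{eqCount}, the function $|A(\I y)|/(q(y)N(y))$ is nonincreasing, and the same holds for $B$. As $|D|\le|A|+|B|$, it follows that $E(\I y)$ is bounded for $y\ge1$. By (F2) we have $E=1$, that is, $|D(\I y)|=N(y)$. Now consider
\[
 Q(y)=\frac{|A(\I y)|+|B(\I y)|}{|D(\I y)|}\ge1.
\]
Since $Q/q$ is nonincreasing and $q(y)\to1$ as $y\to\infty$, we have $Q\ge q$, or
\begin{equation}\label{eqQ}
 Q(y)^2\ge1+\frac{d^2}{y^2},\qquad y>0.
\end{equation}

\emph{Step 3: The contradiction.} The function $F(z)=D(z)/(zW(z))$ is real entire of type zero, and $|F(\I y)|$ is obtained from $N(y)$ by deleting factors. Hence either $|F(\I y)|\to\infty$, or $|F(\I y)|$ is constant, in which case $F$ is a nonzero real constant by (F2). In both cases (iii) shows that, for some $b\ge0$,
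\[
 w(y):=\frac{4A(\I y)B(\I y)}{D(\I y)^2}=-\frac b{y^2}+o(y^{-2}),\qquad y\to\infty.
\]
The identities $2(|A|+|B|)^2=|D|^2+|A+B|^2+4|AB|$ and $(A+B)^2=D^2+4AB$ now give
\[
 2Q(y)^2=1+|1+w(y)|+|w(y)|=2+o(y^{-2}),
\]
which contradicts~\eqref{eqQ}.
\end{proof}

The main theorem concerns the spectral measures $\rho_\pm=\sum_{\lambda\in\sigma}\gamma_{\lambda,\pm}^{-2}\delta_\lambda$.

\begin{theorem}\label{thmUniq}
A finite signed Borel measure $\omega$ on $\R$ is uniquely determined by either one of its spectral measures $\rho_-$ and $\rho_+$.
\end{theorem}

\begin{proof}
Let $\tilde\omega$ be a second such measure with the same $\rho_-$ or the same $\rho_+$, and mark its quantities with a tilde. Then $\tilde\sigma=\sigma$, so $\tilde W=W$ by Corollary~\ref{corProd} and $\tilde c_\lambda=c_\lambda$ by~\eqref{eqWdot}. Fix $x$ outside the countable set of zeros of the eigenfunctions of both problems, and put
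\[
 A=\Phi_-(\,\cdot\,,x)\,\tilde\Phi_+(\,\cdot\,,x),\qquad B=\tilde\Phi_-(\,\cdot\,,x)\,\Phi_+(\,\cdot\,,x).
\]
We check the hypotheses of Lemma~\ref{lemMain}. At $\lambda\in\sigma$, both functions equal $\E^{-x}c_\lambda\Phi_+(\lambda,x)\tilde\Phi_+(\lambda,x)\ne0$, which is (i). Next, $AB=W^2G\tilde G$, where $zG$ and $z\tilde G$ increase strictly on each gap and vanish at $0$. This gives (ii). Finally, $G(\I y,x)\to1-\sum p_\lambda(x)\ge0$ by~\eqref{eqG}, and likewise for $\tilde G$, which gives (iii).

Hence $A=B$. The functions $\Phi_-(\,\cdot\,,x)$ and $\Phi_+(\,\cdot\,,x)$ have no common zero, since by~\eqref{eqW} it would lie in $\sigma$. The same is true of $\tilde\Phi_-(\,\cdot\,,x)$ and $\tilde\Phi_+(\,\cdot\,,x)$. So $A=B$ implies that $\Phi_\pm(\,\cdot\,,x)$ and $\tilde\Phi_\pm(\,\cdot\,,x)$ have the same zeros and are therefore equal. Now~\eqref{eqG0} yields $u(x)=\tilde u(x)$. By continuity this holds for all $x$, and so $\omega=u-u''=\tilde\omega$.
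\end{proof}

\section{Long-time asymptotics}\label{secLT}

Let $I\subseteq\R$ be unbounded above, and let $\omega(\,\cdot\,,t)$, $t\in I$, be finite signed measures which follow the Camassa--Holm flow in the sense of \cite{ET13}. This means that they have a common spectrum $\sigma$ and that
\begin{equation}\label{eqFlow}
 \gamma_{\lambda,\pm}^2(t)=\E^{\mp\frac{t-t_0}{2\lambda}}\gamma_{\lambda,\pm}^2(t_0),\qquad t,\,t_0\in I,\ \lambda\in\sigma.
\end{equation}
The quantities of Section~\ref{secISO} now depend on $t$, except for $W$. For $\lambda\in\sigma$ we collect the factors of $W$ belonging to the faster and to the slower peakons in
\[
 W_{\lambda,\pm}(z)=\prod_{\kappa\in\sigma,\ \pm\kappa^{-1}>\pm\lambda^{-1}}\Bigl(1-\frac z\kappa\Bigr),
\]
and define the phase shift $\eta_\lambda$ and the position $x_\lambda(t)$ by
\begin{equation}\label{eqEta}
 \E^{\pm\eta_\lambda}=\frac{\lambda\gamma_{\lambda,\pm}^2(t_0)\,\E^{\pm\frac{t_0}{2\lambda}}}{W_{\lambda,\pm}(\lambda)^2},\qquad x_\lambda(t)=\frac t{2\lambda}-\eta_\lambda.
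\end{equation}
This does not depend on $t_0$. The two signs are consistent by~\eqref{eqWdot}, because $-\lambda\dot W(\lambda)=W_{\lambda,-}(\lambda)W_{\lambda,+}(\lambda)$.

\begin{lemma}\label{lemCrest}
For every $\lambda\in\sigma$ we have $u(x_\lambda(t),t)\to\frac1{2\lambda}$ as $t\to\infty$ in $I$.
\end{lemma}

\begin{proof}
Evaluate $\Phi_\pm$ and $p_\kappa$ at the point $x_\lambda(t)$ and time $t$, and suppress these arguments. By Corollary~\ref{corProd}, the functions $\Phi_\pm$ obey a bound of type zero which is independent of $t$. For $\kappa\in\sigma$, equations~\eqref{eqCoup} and~\eqref{eqWdot} give
\[
 \Phi_-(\kappa)=\theta_\kappa(t)\Phi_+(\kappa),\qquad \theta_\kappa(t)=-\E^{-x_\lambda(t)}\frac{\dot W(\kappa)}{\gamma_{\kappa,+}^2(t)}.
\]
By~\eqref{eqEta} we have $\theta_\lambda(t)=W_{\lambda,-}(\lambda)/W_{\lambda,+}(\lambda)$. By~\eqref{eqFlow}, each $\theta_\kappa(t)$ is a nonzero constant times $\exp(\frac t{2\kappa}-\frac t{2\lambda})$. Therefore $\Phi_\pm(\kappa)\to0$ at every zero $\kappa$ of $W_{\lambda,\pm}$, and~\eqref{eqp} shows that $p_\kappa\to0$ for all $\kappa\ne\lambda$. In view of~\eqref{eqG} and dominated convergence, it suffices to prove that $p_\lambda\to1$.

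By Montel's theorem, every sequence of times tending to infinity has a subsequence along which $p_\lambda\to p$ and $\Phi_\pm\to W_{\lambda,\pm}P_\pm$ locally uniformly. Here $P_\pm$ are entire of type zero, with $P_\pm(0)=1$ and $P_-(\lambda)=P_+(\lambda)$. Passing to the limit in the first formula of~\eqref{eqG} gives
\[
 P_-(z)P_+(z)=1-(1-p)\frac z\lambda.
\]
So one of $P_\pm$ has no zeros, and is identically one by (F1). Hence $p=P_-(\lambda)P_+(\lambda)=1$.
\end{proof}

\begin{theorem}\label{thmLT}
As $t\to\infty$ in $I$, we have
\begin{equation}\label{eqLT}
 u(x,t)=\sum_{\lambda\in\sigma}\frac1{2\lambda}\,\E^{-\left|x-\frac t{2\lambda}+\eta_\lambda\right|}+o(1)
\end{equation}
in the norm of $H^1(\R)$, and in particular uniformly in $x\in\R$.
\end{theorem}

\begin{proof}
Denote the sum in~\eqref{eqLT} by $v(x,t)$, and use the inner product $\langle f,h\rangle=\int_\R(fh+f'h')\,dx$ for real functions in $H^1(\R)$. Evaluation at $s$ is represented by $\frac12\E^{-|\,\cdot\,-s|}$. Hence $u$ and $v$ lie in $H^1(\R)$ at each time, with
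\[
 \langle f,u\rangle=\int_\R f\,d\omega,\qquad \langle f,v\rangle=\sum_{\lambda\in\sigma}\frac{f(x_\lambda(t))}\lambda.
\]
By~\eqref{eqp} and~\eqref{eqG} we have $\langle u,u\rangle=\int u\,d\omega=\sum1/(2\lambda^2)$. Thus
\[
 \|u(\,\cdot\,,t)-v(\,\cdot\,,t)\|_{H^1(\R)}^2=\sum_{\lambda\in\sigma}\frac1\lambda\Bigl(\frac1{2\lambda}-2u(x_\lambda(t),t)+v(x_\lambda(t),t)\Bigr).
\]
Each bracket is bounded in modulus by $2\sum_{\kappa\in\sigma}1/|\kappa|$. Since $|x_\kappa(t)-x_\lambda(t)|\to\infty$ for $\kappa\ne\lambda$, we have $v(x_\lambda(t),t)\to\frac1{2\lambda}$, so each bracket tends to zero by Lemma~\ref{lemCrest}. Dominated convergence completes the proof.
\end{proof}

Restricting~\eqref{eqLT} to a ray $x=x_0+ct$ gives \cite[Theorem~9.1]{ET13}. As in \cite{ET16}, the uniform bound on the total variation of $\omega(\,\cdot\,,t)$ assumed in that theorem is not needed.

\end{document}
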